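\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\D}{{\sf D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\M}{\mathbb{M}}

\begin{document}

\title[Antipodes and Nakayama automorphisms]
{Antipodes and Nakayama automorphisms\\ of Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Walton and Zhang expressed the square of the antipode of a Hopf algebra coacting on an $N$-Koszul Artin-Schelter regular algebra in terms of the Nakayama automorphism $\mu$. We prove their identity for every Artin-Schelter Gorenstein algebra, noetherian or not, and every Hopf algebra. For inner-faithful coactions the antipode is automatically bijective, and a converse holds. We also prove the conjecture of Reyes, Rogalski and Zhang that $\hdet\mu=1$ for every such algebra. An ungraded form of the identity contains the Brown-Zhang formula as well.
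\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper concerns quantum symmetries of Artin-Schelter (AS) Gorenstein algebras, and the extent to which the Nakayama automorphism of an algebra dictates the antipode of a Hopf algebra coacting on it. We first recall the two identities from which the subject starts.

Fix a field $k$. An automorphism $\mu_A$ of a $k$-algebra $A$ is a \emph{Nakayama automorphism} if, for some $d\geq0$, there are bimodule isomorphisms
\begin{equation}\label{E0.0.1}\tag{E0.0.1}
\Ext^i_{A^e}(A,A^e)\cong\begin{cases}{}^1A^{\mu_A}& i=d,\\ 0& i\neq d.\end{cases}
\end{equation}
For a noetherian AS Gorenstein Hopf algebra $K$ with bijective antipode $S$, Brown and Zhang \cite[Theorem 0.3]{BZ} showed that, up to an inner automorphism,
\begin{equation}\label{E0.0.2}\tag{E0.0.2}
\mu_K=S^2\circ\Xi^l_{\int^l},
\end{equation}
where $\Xi^l_{\int^l}$ is the left winding automorphism of the left homological integral.

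Chan, Walton and Zhang \cite[Theorem 0.1]{CWZ} considered instead a Hopf algebra $K$ with bijective antipode coacting inner-faithfully on an $N$-Koszul AS regular algebra $A$. Let $\D\in K$ be the homological codeterminant and put $\eta_\D(h)=\D^{-1}h\D$. They proved that $\eta_\D\circ S^2$ is conjugation by the matrix of $\mu_A$. They conjectured that the $N$-Koszul hypothesis is superfluous, and asked whether their identity and \eqref{E0.0.2} can be unified \cite[Remark 4.2, Question 0.2]{CWZ}. Reyes, Rogalski and Zhang \cite[Theorem 4.3]{RRZ2} proved the conjecture for noetherian AS regular algebras, again with $S$ bijective.

Our main result requires neither finite global dimension, nor a chain condition, nor any condition on the generators of $A$ or on the antipode. Coactions on graded algebras are always assumed to preserve the grading.

\begin{theorem}\label{thm0.1}
Let $A$ be an AS Gorenstein algebra (Definition \ref{def1.1}). Then $A$ has a graded Nakayama automorphism $\mu_A$. Let $K$ be any Hopf algebra coacting on $A$ via $\rho:A\to A\otimes K$, with homological codeterminant $\D$.
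\begin{enumerate}
\item[(a)] We have
\begin{equation}\label{E0.1.1}\tag{E0.1.1}
\rho\circ\mu_A=\big(\mu_A\otimes(\eta_\D\circ S^2)\big)\circ\rho.
\end{equation}
\item[(b)] If the coaction is inner-faithful, then $S$ is bijective, and $\eta_\D\circ S^2$ is a locally finite Hopf algebra automorphism, determined by \eqref{E0.1.1}.
\end{enumerate}
\end{theorem}

To put \eqref{E0.1.1} in coordinates, take a basis $\{x_i\}$ of any $A_n$ and write $\rho(x_j)=\sum_i x_i\otimes y_{ij}$ and $\mu_A(x_j)=\sum_i m_{ij}x_i$. With $\Y=(y_{ij})$ and $\M=(m_{ij})$, the identity reads
\begin{equation}\label{E0.1.2}\tag{E0.1.2}
\D^{-1}S^2(\Y)\,\D=\M^{-1}\Y\,\M.
\end{equation}
For $n=1$ this is the identity of \cite{CWZ}, once one notes that the twist in \eqref{E0.0.1} is written there on the left, which inverts $\mu_A$. So their conjecture holds in full. Regarding (b), surjectivity of $S$ for coactions on Frobenius algebras is \cite[Theorem 3.2]{CWZ}, and bijectivity for Manin's Hopf algebra of a Koszul AS regular algebra is in \cite{RV}.

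There is a second relation between the Nakayama automorphism and the homological determinant.

\begin{theorem}\label{thm0.2}
If $A$ is AS Gorenstein, then $\hdet\mu_A=1$.
\end{theorem}

This is \cite[Conjecture 6.4]{RRZ1}. It was known for AS regular algebras: see \cite{RRZ1,MS,RRZ2} for the noetherian Koszul, $N$-Koszul and noetherian cases, and \cite{LM}, which builds on \cite{GK}, for the general one. For noetherian AS Gorenstein algebras it was known provided there is a nonzero perfect complex with finite dimensional cohomology \cite[Theorem 5.3]{RRZ2}. Our proof does not need such a complex.

Theorem \ref{thm0.1} is sharp, in that it identifies exactly which Hopf algebras occur.

\begin{theorem}\label{thm0.3}
For a Hopf algebra $K$ and a grouplike element $\D\in K$, the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ coacts inner-faithfully, with homological codeterminant $\D$, on a finitely generated AS Gorenstein algebra.
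\item[(b)] $K$ coacts inner-faithfully, with homological codeterminant $\D$, on a Koszul AS regular algebra of global dimension two.
\item[(c)] $K$ is a finitely generated algebra, and $\eta_\D\circ S^2$ is bijective and locally finite.
\end{enumerate}
\end{theorem}

Next we drop the grading. The codeterminant then behaves like a Jacobian and lies in $A\otimes K$.

\begin{theorem}\label{thm0.4}
Let $A$ be an algebra satisfying \eqref{E0.0.1}, and let $K$ be any Hopf algebra coacting on $A$ via $\rho$. Assume one of the following:
\begin{enumerate}
\item[(i)] $A$ is countably generated;
\item[(ii)] $A$ has a projective $A^e$-resolution whose $d$-th term is finitely generated;
\item[(iii)] $K$ is finite dimensional.
\end{enumerate}
Then there is a unit $\D\in A\otimes K$ such that, for all $a\in A$,
\begin{equation}\label{E0.4.1}\tag{E0.4.1}
\rho(\mu_A(a))=\D^{-1}\cdot(\mu_A\otimes S^2)(\rho(a))\cdot\D.
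\end{equation}
\end{theorem}

When $\D\in1\otimes K$, equation \eqref{E0.4.1} is \eqref{E0.1.1}. When $A=K$, it gives \eqref{E0.0.2} (Corollary \ref{cor4.1}). This answers \cite[Question 0.2]{CWZ}. We do not know whether (i)--(iii) can be omitted altogether; see Remark \ref{rem2.6}.

The idea that a dualizing bimodule is equivariant up to $S^2$ is not new. For Hopf \emph{actions} with bijective antipode it is developed in \cite{RRZ1} and by Le Meur \cite{LM}, whose weak homological determinant for skew Calabi-Yau algebras is the module counterpart of $\D\in A\otimes K$. See \cite{Zhu} for related results on Hopf Galois extensions. For coactions one must also prove that a certain $K^*$-module is rational. Wu and Zhu \cite{WZ} meet the same issue for homological integrals, and resolve it under a coreflexivity or an $\mathrm{FP}_d$ hypothesis. Here we use local finiteness in the graded case and the Baire category theorem in case (i).

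Theorems \ref{thm0.1} and \ref{thm0.2} together produce a modular pair in involution in the sense of Connes and Moscovici \cite{CM}.

\begin{corollary}\label{cor0.5}
Let $A$ be a finitely generated AS Gorenstein algebra and let $K=\mathcal O_A(GL)$ be Manin's universal Hopf algebra coacting on $A$ \cite{Man}. Then $S$ is bijective, and there is a character $\chi$ of $K$ inducing $\mu_A$ such that
\[
\chi(\D)=1\quad\text{and}\quad
\textstyle\sum\chi(h_{(1)})\,S^2(h_{(2)})\,\chi(S(h_{(3)}))=\D h\D^{-1}\quad(h\in K).
\]
\end{corollary}

Our last application extends \cite[Theorem 0.6]{CWZ}, in which $A$ is $N$-Koszul AS regular and $\mu_A$ is a scalar in degree one.

\begin{corollary}\label{cor0.6}
Let $H$ be a finite dimensional Hopf algebra with $\dim H\neq0$ in $k$. Suppose that $H$ acts inner-faithfully on an AS Gorenstein algebra $A$, preserving the grading and with trivial homological determinant. If $\mu_A$ is $H$-linear, then $H$ is semisimple. In characteristic zero the converse also holds.
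\end{corollary}

Section \ref{sec1} sets up notation and constructs $\mu_A$. Section \ref{sec2} studies coactions on Hochschild cochains, and Section \ref{sec3} proves Theorem \ref{thm0.2}. Theorems \ref{thm0.1} and \ref{thm0.4} and the corollaries are proved in Section \ref{sec4}. Section \ref{sec5} contains the algebras needed for Theorem \ref{thm0.3}, and examples showing the limits of Theorem \ref{thm0.1}(b).

\section{Background Material}\label{sec1}

Unadorned $\otimes$ and $\Hom$ are over $k$. For the graded algebras of Definition \ref{def1.1} and their modules, $\Hom$, $\Ext$ and $(-)^*$ denote the graded versions, spanned by homogeneous maps.

\subsection{Hopf algebra coactions}
We say that $K$ \emph{coacts} on $A$ if $A$ is a right $K$-comodule algebra, and we write $\rho(a)=a_{(0)}\otimes a_{(1)}$, suppressing sums. The coaction is \emph{inner-faithful} if $\rho(A)\not\subset A\otimes K'$ for every proper Hopf subalgebra $K'$. A left module $M$ over the convolution algebra $K^*$ is \emph{rational} if each $m\in M$ is killed by $E^\perp$ for some finite dimensional $E\subset K$. Equivalently, the action comes from a unique right $K$-comodule structure.

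\subsection{Hochschild cochains}
For any algebra $A$, let $B$ be the bar resolution, with terms $A\otimes A^{\otimes n}\otimes A$. Let $C$ be the Hochschild complex of the outer bimodule $A\otimes A$. Thus $C^n=\Hom(A^{\otimes n},A\otimes A)$ and
\begin{multline*}
(\partial\xi)(a^0\otimes\cdots\otimes a^n)=a^0\xi(a^1\otimes\cdots\otimes a^n)
+\sum_{i=1}^n(-1)^i\xi(\cdots\otimes a^{i-1}a^i\otimes\cdots)\\
+(-1)^{n+1}\xi(a^0\otimes\cdots\otimes a^{n-1})a^n,
\end{multline*}
where $a(x\otimes y)b=ax\otimes yb$. The inner structure makes $C$ a complex of bimodules: if $\xi(w)=x\otimes y$, then $(a\cdot\xi\cdot b)(w)=xb\otimes ay$. We have $H^i(C)=\Ext^i_{A^e}(A,A^e)$ as bimodules, and we put $U=H^d(C)$. The case $i=d$ of \eqref{E0.0.1} says that $U$ has an element $e$, a free generator on each side, with
\begin{equation}\label{E1.0.1}\tag{E1.0.1}
e\cdot a=\mu_A(a)\cdot e\qquad(a\in A).
\end{equation}

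\subsection{Artin-Schelter Gorenstein algebras}

\begin{definition}\label{def1.1}
Let $A=k\oplus A_1\oplus A_2\oplus\cdots$ be a graded algebra with each $A_n$ finite dimensional. It is \emph{AS Gorenstein} if it has finite injective dimension $d$ and, for some integer $l$, both $\Ext^i_A(k,A)$ and $\Ext^i_{A^{op}}(k,A)$ vanish for $i\neq d$ and are isomorphic to $k(l)$ for $i=d$. It is \emph{AS regular} if it also has finite global dimension.
\end{definition}

We will never use the finiteness of the injective dimension. Let $\pi:A\to k$ be the augmentation and $\fm=\ker\pi$. The dual $A^*$ is a bimodule via $(afb)(x)=f(bxa)$. Sending $x\otimes y$ to $f\mapsto f(y)x$ identifies $A\otimes A$ with $\Hom(A^*,A)$. Up to the usual signs in the differentials, this gives
\begin{equation}\label{E1.1.1}\tag{E1.1.1}
C=\Hom_A(B\otimes_AA^*,A)=(A^*\otimes_AB\otimes_AA^*)^*.
\end{equation}
In the middle term, $\Hom_A$ refers to left modules and $(a\cdot\xi\cdot b)(z)=\xi(za)b$.

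The following is standard for noetherian or regular $A$. We need it in general.

\begin{lemma}\label{lem1.2}
Let $A$ be AS Gorenstein. Then $H^i(C)=0$ for $i\neq d$, and $U$ is free on each side on an element $e$ spanning $U_{-l}$. Hence \eqref{E1.0.1} defines a graded Nakayama automorphism. The maps $1\otimes\pi$ and $\pi\otimes1$ send $e$ to nonzero elements of $\Ext^d_A(k,A)$ and $\Ext^d_{A^{op}}(k,A)$, respectively.
\end{lemma}

\begin{proof}
For a graded left module $M$ put $T_i(M)=\Tor^A_i(A^*,M)$, so that $T_i(M)^*=\Ext^i_A(M,A)$. Then $T_i(k)=0$ for $i\ne d$, and $T_d(k)$ is a line in degree $l$. Call $M$ torsion if it is a union of finite dimensional graded submodules. By induction on dimension and passage to direct limits, on torsion modules $T_i$ vanishes for $i\neq d$, the functor $T_d$ is exact, and $\dim T_d(M)_j=\dim M_{j-l}$. The module $A^*$ is torsion, and $H^i(C)=T_i(A^*)^*$ by \eqref{E1.1.1}. So $H^i(C)=0$ for $i\neq d$, and $\dim U_j=\dim A_{j+l}$.

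Let $a$ run through a homogeneous basis of $\fm$. The sequence of torsion left modules
\[
0\to k\pi\to A^*\to\textstyle\bigoplus_aA^*(\deg a),\qquad f\mapsto(fa)_a,
\]
is exact. Apply $T_d$ and dualize. Only finitely many $a$ contribute in each degree, so we obtain $U/\fm U\cong\Ext^d_A(k,A)$, the map being induced by $1\otimes\pi$. By the graded Nakayama lemma, $U=A\cdot e$. Comparing Hilbert series shows that $U$ is free on $e$. The same argument for $A^{op}$ gives the assertions on the other side.
\end{proof}

\subsection{Homological determinant}
A graded automorphism $\sigma$ of an AS Gorenstein algebra $A$ acts on $C$ by $\sigma_*\xi=(\sigma\otimes\sigma)\circ\xi\circ(\sigma^{-1})^{\otimes n}$. Define $\hdet\sigma\in k^\times$ by
\begin{equation}\label{E1.2.1}\tag{E1.2.1}
\sigma_*e=(\hdet\sigma)^{-1}e.
\end{equation}
By Lemma \ref{lem1.2}, $\sigma$ acts on $\Ext^d_A(k,A)$ by the same scalar. For noetherian $A$ this line is the socle of the local cohomology module $H^d_\fm(A)$, so \eqref{E1.2.1} is the homological determinant of \cite{JZ}.

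\section{Hopf coactions on Hochschild cochains}\label{sec2}

In this section $K$ is any Hopf algebra coacting on an algebra $A$. We write $\mu=\mu_A$ when it exists. When $A$ is AS Gorenstein, everything may be read with graded cochains.

\subsection{An action of $K^*$}
Give $A^{\otimes n}$ the diagonal coaction. For $\xi\in C^n$, define $\delta\xi:A^{\otimes n}\to A\otimes A\otimes K$ by
\begin{equation}\label{E2.0.1}\tag{E2.0.1}
(\delta\xi)(w)=x_{(0)}\otimes y_{(0)}\otimes y_{(1)}S(w_{(1)})S^2(x_{(1)}),
\quad\text{where }\xi(w_{(0)})=x\otimes y.
\end{equation}
For $f\in K^*$ put $f\triangleright\xi=(1\otimes1\otimes f)\circ\delta\xi$. Only nonnegative powers of $S$ occur here.

\begin{lemma}\label{lem2.1}
The operation $\triangleright$ makes $C$ a complex of left $K^*$-modules. For $a,b\in A$,
\begin{equation}\label{E2.1.1}\tag{E2.1.1}
f\triangleright(a\cdot\xi\cdot b)=a_{(0)}\cdot(f'\triangleright\xi)\cdot b_{(0)},
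\quad\text{where }f'(h)=f\big(a_{(1)}hS^2(b_{(1)})\big).
\end{equation}
\end{lemma}

\begin{proof}
Keep the notation of \eqref{E2.0.1}. The counit acts as the identity. For $f,g\in K^*$, both $f\triangleright(g\triangleright\xi)$ and $(fg)\triangleright\xi$ send $w$ to
\[
x_{(0)}\otimes y_{(0)}\;f\big(y_{(1)}S(w_{(2)})S^2(x_{(1)})\big)\,g\big(y_{(2)}S(w_{(1)})S^2(x_{(2)})\big).
\]
So $C^n$ is a $K^*$-module.

We check that $\delta$ commutes with each summand of $\partial$. For the middle summands this holds because multiplication is colinear. Let $\xi'(a\otimes w)=a\xi(w)$ and $\xi''(w\otimes a)=\xi(w)a$. Then
\begin{align*}
(\delta\xi')(a\otimes w)&=a_{(0)}x_{(0)}\otimes y_{(0)}\otimes y_{(1)}S(w_{(1)})\,S(a_{(2)})S^2(a_{(1)})\,S^2(x_{(1)}),\\
(\delta\xi'')(w\otimes a)&=x_{(0)}\otimes y_{(0)}a_{(0)}\otimes y_{(1)}\,a_{(1)}S(a_{(2)})\,S(w_{(1)})S^2(x_{(1)}).
\end{align*}
For $h\in K$, both $S(h_{(2)})S^2(h_{(1)})=S(S(h_{(1)})h_{(2)})$ and $h_{(1)}S(h_{(2)})$ equal $\epsilon(h)1$. So the two expressions are $a\,(\delta\xi)(w)$ and $(\delta\xi)(w)\,a$, as required. Finally,
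\[
\delta(a\cdot\xi\cdot b)(w)=x_{(0)}b_{(0)}\otimes a_{(0)}y_{(0)}\otimes a_{(1)}y_{(1)}S(w_{(1)})S^2(x_{(1)})S^2(b_{(1)}),
\]
which is \eqref{E2.1.1}.
\end{proof}

\subsection{Rationality}
The $K^*$-modules $C^n$ are usually not rational. The next lemma shows that $U$ nevertheless is.

\begin{lemma}\label{lem2.2}
The $K^*$-module $U$ is rational under the hypotheses of Theorem \ref{thm0.4}. It is also rational when $A$ is AS Gorenstein and graded cochains are used.
\end{lemma}

\begin{proof}
Case (iii) is trivial. In the other cases we establish the following.
\begin{enumerate}
\item[($\ast$)] There is a finite dimensional $F\subset A^{\otimes d}$ such that every $d$-cocycle vanishing on $F$ is a coboundary.
\end{enumerate}
This suffices. Given a cocycle $\xi$, choose a finite dimensional $E\subset K$ with $(\delta\xi)(F)\subset A\otimes A\otimes E$. For $f\in E^\perp$, the cocycle $f\triangleright\xi$ vanishes on $F$, so its class is zero. In the graded case $K^*$ preserves degrees, so we only need ($\ast$) for the cocycles of one degree $j$ at a time.

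\smallskip
\noindent\underline{Graded case.} By \eqref{E1.1.1}, $C$ is dual to the complex $X$ with terms $A^*\otimes A^{\otimes n}\otimes A^*$. By Lemma \ref{lem1.2}, $H_d(X)_{-j}$ is finite dimensional. Choose $F$ so that cycles representing a basis lie in $A^*\otimes F\otimes A^*$. A cocycle of degree $j$ vanishing on $F$ pairs trivially with $H_d(X)_{-j}$, so it is a coboundary.

\smallskip
\noindent\underline{Case (ii).} Let $P$ be the given resolution and $\alpha:P\to B$ a comparison map. Choose $F$ with $\alpha(P_d)\subset A\otimes F\otimes A$. A cocycle vanishing on $F$ is killed by the quasi-isomorphism $\Hom_{A^e}(\alpha,A\otimes A)$, so it is a coboundary.

\smallskip
\noindent\underline{Case (i).} For $d=0$ take $F=k$, so assume $d\geq1$. We adapt the proof of the open mapping theorem. Both $A$ and $U$ have countable dimension. Give $A\otimes A$ the discrete topology and $C^n$ the topology of pointwise convergence. Then $C^n$ is a complete metrizable group, $\partial$ is continuous, and the space $Z$ of $d$-cocycles is closed. Condition ($\ast$) says that $\partial C^{d-1}$ is open in $Z$.

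Choose a neighborhood basis $C^{d-1}=N_0\supset N_1\supset\cdots$ of zero consisting of subspaces of countable codimension. Let $Z_i$ be the closure of $\partial N_i$. Since $\dim U$ is countable, $Z_i$ has countable codimension in $Z$. So $Z/Z_i$ is a countable union of finite dimensional subspaces. This quotient is Hausdorff and has a neighborhood basis of subspaces, so its finite dimensional subspaces are discrete, and hence closed. By Baire's theorem applied to their preimages in $Z$, one of them is open. Thus $Z/Z_i$ is discrete, that is, $Z_i$ is open in $Z$.

Now let $z\in Z_0$. As $\partial N_i$ is dense in $Z_i$ and $Z_{i+1}$ is open, we can successively choose $x_i\in N_i$ with $z-\partial(x_0+\cdots+x_i)\in Z_{i+1}$. The series $\sum x_i$ converges to some $x$. Every open subspace of $Z$ is closed and contains $\partial N_i$ for large $i$, so it contains $Z_i$ for large $i$. Hence $z=\partial x$. Therefore $\partial C^{d-1}=Z_0$ is open in $Z$.
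\end{proof}

\subsection{The homological codeterminant}

\begin{proposition}\label{pro2.3}
Suppose that $U$ is free on each side on $e$, as in \eqref{E1.0.1}, and that $U$ is rational, with coaction $\delta:U\to U\otimes K$. Write $\delta(e)=u\cdot(e\otimes1)$ with $u\in A\otimes K$. Then $u$ is a unit, and \eqref{E0.4.1} holds with $\D=u^{-1}$.
\end{proposition}

\begin{proof}
By \eqref{E2.1.1}, for $m\in U$ we have
\[
\delta(a\cdot m\cdot b)=\rho(a)\cdot\delta(m)\cdot(1\otimes S^2)(\rho(b)).
\]
Apply this to the two sides of $\mu(a)\cdot e=e\cdot a$. Since $e$ is a free generator, we get
\begin{equation}\label{E2.3.1}\tag{E2.3.1}
\rho(\mu(a))\,u=u\,(\mu\otimes S^2)(\rho(a)).
\end{equation}
It remains to invert $u$. Consider the maps
\[
\Theta(m\otimes h)=m_{(0)}\otimes m_{(1)}h,\qquad
\Psi(a\otimes h)=\mu(a_{(0)})\otimes S^2(a_{(1)})h
\]
on $U\otimes K$ and $A\otimes K$. The first has inverse $m\otimes h\mapsto m_{(0)}\otimes S(m_{(1)})h$. The second is $\mu\otimes1$ composed with the analogous map for the comodule $(A,(1\otimes S^2)\rho)$. So both are bijective. Moreover,
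\[
\Theta(e\cdot a\otimes h)=\big(u\,\Psi(a\otimes h)\big)\cdot(e\otimes1).
\]
Since $e$ is a free generator on both sides, left multiplication by $u$ is bijective on $A\otimes K$. Thus $uv=1$ for some $v$, and $u(vu-1)=0$ gives $vu=1$.
\end{proof}

\begin{definition}\label{def2.4}
The element $\D=u^{-1}$ is the \emph{homological codeterminant} of the coaction, relative to $e$. If $A$ is AS Gorenstein, then $ke=U_{-l}$ is a subcomodule. In that case $\D$ is a grouplike element of $K=1\otimes K$, characterized by $\delta(e)=e\otimes\D^{-1}$.
\end{definition}

\begin{lemma}\label{lem2.5}
Let $A$ be AS Gorenstein.
\begin{enumerate}
\item[(a)] If $\chi$ is a character of $K$ and $\sigma=(1\otimes\chi)\rho$, then $\chi(\D)=\hdet\sigma$.
\item[(b)] If $A$ is AS regular, then $K$ coacts on the line $\Tor_d^A(k,k)$ by $t\mapsto t\otimes\D$. Hence $\D$ is the homological codeterminant of \cite[Section 1.4]{CWZ}, which is defined by the dual left coaction on $\Ext^d_A(k,k)$.
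\end{enumerate}
\end{lemma}

\begin{proof}
(a) The character $\chi S$ is the convolution inverse of $\chi$, and $\chi S^2=\chi$. So \eqref{E2.0.1} gives $\chi\triangleright\xi=\sigma_*\xi$. Now use \eqref{E1.2.1}.

(b) The map $\pi\otimes\pi$ sends $C$ to $\Hom(A^{\otimes\bullet},k)$, the dual of the complex of comodules computing $\Tor^A(k,k)$. It carries \eqref{E2.0.1} to $(\delta\xi)(w)=\xi(w_{(0)})S(w_{(1)})$. On cohomology it factors as
\[
U\to\Ext^d_{A^{op}}(k,A)\to\Ext^d_{A^{op}}(k,k).
\]
Since $d$ is the global dimension, the second map is onto a nonzero space, and so it is an isomorphism of lines. By Lemma \ref{lem1.2}, the image of $e$ is nonzero. If $t\mapsto t\otimes g$, it follows that $S(g)=\D^{-1}$, that is, $g=\D$.
\end{proof}

\begin{remark}\label{rem2.6}
Hypotheses (i)--(iii) enter only through Lemma \ref{lem2.2}. Without them, $f\triangleright e=u(f)\cdot e$ still defines a linear map $u:K^*\to A$. By \eqref{E2.1.1}, equation \eqref{E2.3.1} still holds in the $A\otimes K$-bimodule $\Hom(K^*,A)$. What we cannot show in that generality is that $u$ lies in $A\otimes K$.
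\end{remark}

\section{The homological determinant of the Nakayama automorphism}\label{sec3}

Throughout this section $A$ is AS Gorenstein and $\mu=\mu_A$. An automorphism acts trivially on the Hochschild homology twisted by that automorphism, a fact exploited for smooth algebras by Goodman and Kr\"ahmer \cite{GK}. We prove an analogue in which the bimodule $A$ is replaced by a complex $G$ that plays the role of the local cohomology of $A$. The key property is that $G$ is idempotent.

Complexes are indexed cohomologically. Let $L=B\otimes_AA^*$, so that $C=\Hom_A(L,A)$ by \eqref{E1.1.1}. Put
\[
Q=B\otimes_A(\tau_{\leq d}C)\otimes_AB,\qquad G=L\otimes_AQ.
\]
Both are complexes of graded free bimodules in cohomological degrees at most $d$. By Lemma \ref{lem1.2}, the natural maps $j:Q\to C$ and $Q\to U[-d]$ are quasi-isomorphisms. As $U$ is a free left module, $G$ is a free bimodule resolution of $N[-d]$, where
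\[
N=A^*\otimes_AU,\qquad a(f\otimes e)b=af\mu(b)\otimes e.
\]
Let $\varepsilon:G\to A$ be the chain map of bimodules adjoint to $j$. It vanishes outside cohomological degree zero.

These constructions are functorial in graded automorphisms of $A$. So $\mu$ induces a chain automorphism $g$ of $G$ satisfying
\begin{equation}\label{E3.0.1}\tag{E3.0.1}
g(axb)=\mu(a)g(x)\mu(b),\qquad\varepsilon g=\mu\varepsilon,
\end{equation}
and $g$ acts on $N=H^d(G)$ by $f\otimes e\mapsto(f\circ\mu^{-1})\otimes\mu_*e$.

\begin{lemma}\label{lem3.1}
The maps $p=\varepsilon\otimes1$ and $q=1\otimes\varepsilon$ from $G\otimes_AG$ to $G$ are homotopic to each other, and are homotopy equivalences of complexes of bimodules.
\end{lemma}

\begin{proof}
The graded dual of $1\otimes\varepsilon:A^*\otimes_AG\to A^*$ is the map
\[
A\to\Hom_A(G,A)=\Hom_A(Q,C),\qquad a\mapsto j(-)\cdot a.
\]
Since $Q$ is a bounded above complex of free left modules, the cohomology of the target is $\Ext_A^*(U,U)=\End_A(U)$. The element $a$ is sent to right multiplication by $a$ on $U$. As $U$ is free on $e$ on both sides, the map is a quasi-isomorphism. Hence so is $A^*\otimes_AG\to A^*$. In particular, $\varepsilon$ is not null-homotopic.

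The map $f\otimes e\mapsto f\circ\mu$ identifies $N$, as a right module, with a shift of $A^*$. So $G$ is quasi-isomorphic, as a complex of right modules, to a shift of $A^*$. The source and target of $\varepsilon$ are bounded above complexes of free left modules, so the first paragraph shows that $q$ is a quasi-isomorphism. Its source and target are bounded above complexes of free bimodules, so $q$ is a homotopy equivalence.

Consequently, the space of homotopy classes of degree-preserving bimodule chain maps $G\otimes_AG\to G$ is isomorphic to
\[
\End_{A^e}(N)_0\cong\End_{A^e}(A^*)_0\cong\End_{A^e}(A)_0=k.
\]
Thus $p\simeq cq$ for some $c\in k$. Both $\varepsilon p$ and $\varepsilon q$ send $x\otimes y$ to $\varepsilon(x)\varepsilon(y)$, so $(c-1)\varepsilon q\simeq0$. Since $q$ is a homotopy equivalence and $\varepsilon\not\simeq0$, we get $c=1$.
\end{proof}

For a bimodule $M$, let $M_\natural$ be the quotient of $M$ by the span of the elements $ma-\mu(a)m$. This is an additive, right exact functor. By \eqref{E3.0.1}, $g$ descends to $G_\natural$.

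\begin{lemma}\label{lem3.2}
The map $g$ is the identity on the cohomology of $G_\natural$.
\end{lemma}

\begin{proof}
Write $|x|$ for cohomological degree, and define an endomorphism of the complex $(G\otimes_AG)_\natural$ by
\[
R(x\otimes y)=(-1)^{|x||y|}\,g(y)\otimes x.
\]
This is well defined, because in $(G\otimes_AG)_\natural$ we have
\[
g(y)\otimes xa=\mu(a)g(y)\otimes x=g(ay)\otimes x
\quad\text{and}\quad g(ya)\otimes x=g(y)\otimes\mu(a)x.
\]
The sign makes $R$ a chain map. The sign plays no role in the next two equations, since $\varepsilon$ vanishes in nonzero degrees. In $G_\natural$ we have
\begin{align*}
pR(x\otimes y)&=\mu(\varepsilon(y))\,x=x\,\varepsilon(y)=q(x\otimes y),\\
qR(x\otimes y)&=g(y)\,\varepsilon(x)=\mu(\varepsilon(x))\,g(y)=gp(x\otimes y).
\end{align*}
By Lemma \ref{lem3.1}, $p$ and $q$ induce the same isomorphism from the cohomology of $(G\otimes_AG)_\natural$ to that of $G_\natural$. The first equation therefore shows that $R$ is the identity on cohomology. The second then shows that $g$ is too.
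\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Since $G$ vanishes in degrees above $d$, right exactness gives $H^d(G_\natural)=N_\natural$. The functional $f\otimes e\mapsto f(1)$ on $N$ kills every element
\[
(f\otimes e)a-\mu(a)(f\otimes e)=\big(f\mu(a)-\mu(a)f\big)\otimes e,
\]
and it takes the value $1$ on $\pi\otimes e$. So $\pi\otimes e$ is nonzero in $N_\natural$. By \eqref{E1.2.1}, $g$ multiplies this element by $(\hdet\mu)^{-1}$. Lemma \ref{lem3.2} gives $\hdet\mu=1$.
\end{proof}

\section{Proof of the main results}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
Combine Lemma \ref{lem2.2} and Proposition \ref{pro2.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Lemma \ref{lem1.2} provides $\mu_A$. By Lemma \ref{lem2.2} and Proposition \ref{pro2.3}, equation \eqref{E0.4.1} holds, and $\D$ is a grouplike element of $K$ by Definition \ref{def2.4}. This is (a).

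For (b), put $\phi=\eta_\D\circ S^2$. This is a Hopf algebra endomorphism of $K$, so it commutes with $S$, and it fixes $\D$. Let $Y_n\subset K$ be the coefficient space of the comodule $A_{\leq n}$, and put
\[
W_n=Y_n+S(Y_n)+k\D+k\D^{-1}.
\]
This is a finite dimensional subcoalgebra containing $1$. By \eqref{E0.1.2} we have $\phi(Y_n)=Y_n$. Hence $\phi(W_n)=W_n$ and $S^2(Y_n)=\D Y_n\D^{-1}$. It follows that the subalgebra $K_n$ generated by $W_n$ is a Hopf subalgebra. By inner-faithfulness, $K=\bigcup_nK_n$.

Thus $K$ is the directed union of the finite dimensional spaces $(W_n)^m$. The map $\phi$ sends each of them onto itself, and so is bijective on each. Therefore $\phi$ is a locally finite automorphism. It follows that $S^2$, and hence $S$, is bijective. Finally, \eqref{E0.1.2} determines $\phi$ on the spaces $Y_n$, which generate $K$ as a Hopf algebra.
\end{proof}

We now specialize Theorem \ref{thm0.4} to the comultiplication. Formulas of the type in (a) below were obtained for quantum homogeneous spaces in \cite{LW}. For other criteria for bijectivity of the antipode, see \cite{LM,LOWY,Sc,WZ}.

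\begin{corollary}\label{cor4.1}
Let $A\subset K$ be a subalgebra with $\Delta(A)\subset A\otimes K$, and assume the hypotheses of Theorem \ref{thm0.4}. Put $\chi=\epsilon\circ\mu_A$.
\begin{enumerate}
\item[(a)] There is a unit $v\in K$ with $\mu_A(a)=v^{-1}\chi(a_{(1)})S^2(a_{(2)})\,v$ for all $a\in A$.
\item[(b)] If $A=K$, then $S$ is bijective and $S^2\circ\Xi^l_\chi$ is a Nakayama automorphism. If also $\int^l=\Ext^d_K(k,K)$ is nonzero, then it is one-dimensional, with right action given by $\chi$.
\end{enumerate}
Hypothesis (ii) holds when $A=K$ is noetherian, so (b) contains \eqref{E0.0.2}.
\end{corollary}

\begin{proof}
For (a), apply the algebra map $\epsilon\otimes1$ to \eqref{E0.4.1} and put $v=(\epsilon\otimes1)(\D)$. The first assertion of (b) follows, since the winding map $\Xi^l_\chi(a)=\chi(a_{(1)})a_{(2)}$ is an automorphism.

Let $P\to k$ be a free resolution of left $K$-modules. Give $P\otimes K$ the diagonal left action and the right action on the second factor. It is a free bimodule resolution of $K$, with finitely generated terms if $P$ has them. This proves the final sentence. It also gives the natural isomorphism $\Ext^d_{K^e}(K,M)\cong\Ext^d_K(k,M^{ad})$, where $h$ acts on $M^{ad}$ by $m\mapsto h_{(1)}mS(h_{(2)})$.

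The map $1\otimes\epsilon:(K\otimes K)^{ad}\to K$ has the $K$-linear section $x\mapsto x_{(1)}\otimes S(x_{(2)})$. So it induces a surjection $U\to\int^l$, which is right $K$-linear and kills $(\ker\epsilon)\cdot U$. By \eqref{E1.0.1}, $U/(\ker\epsilon)\cdot U$ is a line on which $K$ acts from the right by $\chi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.5}]
By its universal property, $K$ coacts inner-faithfully, so $S$ is bijective by Theorem \ref{thm0.1}(b). As $\mu_A$ is locally finite, it makes $A$ a comodule algebra over the Hopf dual $(k\mathbb Z)^\circ$. Compose the resulting Hopf algebra map $K\to(k\mathbb Z)^\circ$ with evaluation at the generator of $\mathbb Z$. This gives a character $\chi$ with $(1\otimes\chi)\rho=\mu_A$. Then $\chi(\D)=1$ by Lemma \ref{lem2.5}(a) and Theorem \ref{thm0.2}.

Both sides of the remaining equation are Hopf algebra endomorphisms of $K$. Since $\chi(\Y)=\M$, they agree on the Hopf algebra generators $y_{ij}$ by \eqref{E0.1.2}.
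\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.6}]
The Hopf algebra $K=H^*$ coacts inner-faithfully with $\D=1$. By \eqref{E0.1.1}, $\mu_A$ is $H$-linear if and only if $S^2$ fixes every $Y_n$. By inner-faithfulness, this holds if and only if $S^2=\mathrm{Id}$. By theorems of Larson and Radford \cite{LR1,LR2}, $H$ is semisimple if the trace of $S^2$ is nonzero, and in characteristic zero a semisimple $H$ has $S^2=\mathrm{Id}$. Both assertions follow.
\end{proof}

\section{Examples}\label{sec5}

\subsection{Regular algebras of dimension two}
Let $V$ be a vector space with $2\leq\dim V<\infty$, and let $r\in V\otimes V$ be a nondegenerate tensor. By \cite[Theorem 0.1]{Zha}, the algebra $A=k\langle V\rangle/(r)$ is AS regular of global dimension two. It is Koszul, with $\Tor^A_2(k,k)=kr$ and bimodule resolution
\[
0\to A\otimes kr\otimes A\to A\otimes V\otimes A\to A\otimes A\to A\to0.
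\]
The universal Hopf algebras of these algebras are studied in \cite{WW}. The next result shows that \eqref{E0.1.1} is the only constraint on the restriction of $\mu_A$ to a subcomodule.

\begin{proposition}\label{pro5.1}
Let $K$ be a Hopf algebra, $\D\in K$ a grouplike element, and $\phi=\eta_\D\circ S^2$. Let $W\neq0$ be a finite dimensional right comodule, and let $\nu\in GL(W)$ satisfy $\rho\nu=(\nu\otimes\phi)\rho$. Then $K$ coacts, with homological codeterminant $\D$, on a Koszul AS regular algebra $A$ of global dimension two such that $W$ is a subcomodule of $A_1$ and $\mu_A|_W=\nu$.
\end{proposition}

\begin{proof}
Choose a basis $\{w_i\}$ of $W$ and write $\rho(w_j)=\sum_iw_i\otimes y_{ij}$. Let $W'$ be the comodule with basis $\{w'_i\}$ and coaction $\rho(w'_j)=\sum_iw'_i\otimes S(y_{ji})\D$. Put $V=W\oplus W'$ and
\[
r=\sum_jw_j\otimes w'_j-\sum_jw'_j\otimes\nu(w_j).
\]
This tensor is nondegenerate. We have $\rho(\nu(w_j))=\sum_t\nu(w_t)\otimes\phi(y_{tj})$, and
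\begin{align*}
\sum_jy_{sj}S(y_{jt})\D&=\delta_{st}\D,\\
\sum_jS(y_{js})\D\,\phi(y_{tj})&=S\Big(\sum_jS(y_{tj})y_{js}\Big)\D=\delta_{st}\D.
\end{align*}
Hence each of the two sums in $r$ spans a subcomodule with coefficient $\D$, and $\rho(r)=r\otimes\D$. So $K$ coacts on $A=k\langle V\rangle/(r)$, with homological codeterminant $\D$ by Lemma \ref{lem2.5}(b).

Compute $U$ from the resolution above. We may take $e$ to be the class of $r\mapsto1\otimes1$. Consider the $1$-cochain sending $w'_j$ to $1\otimes1$ and the other basis vectors of $V$ to zero. Its coboundary is $r\mapsto w_j\otimes1-1\otimes\nu(w_j)$. Thus $e\cdot w_j=\nu(w_j)\cdot e$, which says that $\mu_A|_W=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
That (b) implies (a) is clear. Assume (a), with $A$ generated by $A_{\leq n}$. In the proof of Theorem \ref{thm0.1}(b) we then have $K=K_n$, which is finitely generated. So (c) holds.

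Assume (c), and choose a finite dimensional subcoalgebra $W_0\neq0$ that generates $K$. By local finiteness, $W=\sum_{i\geq0}\phi^i(W_0)$ is a finite dimensional subcoalgebra. The map $\nu=\phi|_W$ is injective, hence bijective, and $\Delta\nu=(\nu\otimes\phi)\Delta$. Apply Proposition \ref{pro5.1} to the comodule $(W,\Delta)$. Its coefficient space is $W$, which generates $K$, so the resulting coaction is inner-faithful.
\end{proof}

\subsection{Non-bijective antipodes}
Fix $n\geq2$, and let $K$ be Takeuchi's free Hopf algebra on the $n\times n$ matrix coalgebra \cite{Ta}. It has algebra generators $y^{(s)}_{ij}$ for $s\geq0$, with $S(y^{(s)}_{ij})=y^{(s+1)}_{ji}$. By Nichols \cite{Ni}, the words in these generators that avoid a certain list of subwords form a basis. Each forbidden subword involves the subscript $n$, and its rewriting rule introduces no new superscripts. Hence $S(K)$ lies in the span of the basis words having only positive superscripts. In particular, $S(K)$ contains neither $y^{(0)}_{11}$ nor $y^{(0)}_{11}y^{(1)}_{11}$.

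\begin{example}
The Hopf algebra $K$ coacts inner-faithfully on the free algebra $k\langle x_1,\dots,x_n\rangle$ by $\rho(x_j)=\sum_ix_i\otimes y^{(0)}_{ij}$. So in Theorem \ref{thm0.1}(b), the Gorenstein condition cannot be replaced by finite global dimension.
\end{example}

\begin{example}
The algebra $A=M_n(k)$ satisfies \eqref{E0.0.1} with $d=0$ and $\mu_A=\mathrm{Id}$. Put $\Y=(y^{(0)}_{ij})$, and let $K$ coact by $\rho(a)=\Y a\Y^{-1}\in M_n(K)$. The Hopf subalgebra $K'$ generated by the coefficients coacts inner-faithfully. It contains $y^{(0)}_{11}S(y^{(0)}_{11})=y^{(0)}_{11}y^{(1)}_{11}$, so its antipode is not surjective. Thus Theorem \ref{thm0.1}(b) does not extend to the setting of Theorem \ref{thm0.4}. Moreover, \eqref{E0.4.1} cannot hold here with $\D$ a grouplike element of $K'$, for then the proof of Theorem \ref{thm0.1}(b) would apply.
\end{example}

\end{document}
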